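\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BA}{\mathbb A}
\newcommand{\BV}{\mathbb V}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\hgt}{\mathrm{ht}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\fr}{\mathfrak}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The dual identity]{The dual identity for Eisenstein series induced from Speh representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg and Soudry obtained Eisenstein series on split classical groups from Fourier coefficients of type $((2n-1)^a,1^b)$, $b\ge a$, of Siegel Eisenstein series induced from Speh representations. They proposed a dual identity with $b<a$. We prove the identity for all $a$ and $b$, for all symplectic, orthogonal and unitary groups, and for all smooth sections. We also determine its normalization, and show that it produces every Eisenstein series of the relevant type.
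\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

In this introduction the groups are symplectic. Orthogonal and unitary groups enter in Sec.~1.

Let $F$ be a number field with adele ring $\BA$. Let $\tau$ be a unitary cuspidal representation of $\GL_n(\BA)$, $n\ge2$, with central character $\omega$, and let $\Delta(\tau,c)$ be the Speh representation of $\GL_{nc}(\BA)$. Let $\Eis(f_s)$ be an Eisenstein series on $\Sp_{2nc}(\BA)$, induced from $\Delta(\tau,c)|\det|^s$. Its Fourier coefficient $\mathcal F(f_s)$, attached to a partition $((2n-1)^a,1^b)$, is an automorphic function on $\Sp_a(\BA)\times\Sp_b(\BA)$. Here $b=a+2ni$ and $c=a+i$, for an integer $i$ of either sign. Put $m=\min(a,b)$ and $k=|i|$. For $\varphi$ in a cuspidal representation $\sigma$ of $\Sp_m(\BA)$, define
\begin{equation}\label{0.1}
\mathcal E(f_s,\varphi)(h)=\int_{\Sp_m(F)\backslash\Sp_m(\BA)}\mathcal F(f_s)(hg)\varphi(g)\,dg,\qquad h\in\Sp_{m+2nk}(\BA).
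\end{equation}

The case $i=0$ is the generalized doubling method \cite{CFGK19}. For $i>0$ and $K$-finite $f_s$, Ginzburg and Soudry \cite[Theorem A]{GS21} proved that \eqref{0.1} is an Eisenstein series. In their introduction they proposed a \emph{dual identity}: the case $i=-1$, where $c=m+2n-1$, should give the same Eisenstein series as the case $i=1$. We prove this, together with its analogue for every negative $i$.

\medskip\noindent{\bf Theorem A.} \textit{Let $i$ be any integer and $f_s$ any smooth holomorphic section. Then $\mathcal E(f_s,\varphi)$ is the Eisenstein series of an explicit meromorphic section of the representation induced from $\Delta(\tau,k)|\det|^s\otimes\sigma^\iota$, where $\iota$ is conjugation by a similitude of ratio $-1$. If $i\ne0$, then $\mathcal F(f_s)$ is orthogonal to all cusp forms on the larger factor.}

\medskip Let $S$ be a large finite set of places. Denote by $d_c^S(s)$ and $D^S(s)$ the normalizing factors, outside $S$, of the Eisenstein series on $\Sp_{2nc}$ and on $\Sp_{m+2nk}$.

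\medskip\noindent{\bf Theorem B.} \textit{Let $f'_s$ be a $K$-finite holomorphic section of the representation in Theorem A, spherical outside $S$. Then $D^S(s)\Eis(f'_s)$ is a finite sum of integrals $d_c^S(s)\mathcal E(f_s,\varphi)$, with $f_s$ holomorphic and spherical outside $S$. This holds for $i=k$, and also for $i=-k$.}

\medskip Thus a pole of $D^S(s)\Eis(f'_s)$ forces a pole, of at least the same order, of a normalized Siegel Eisenstein series. The sections $f_s$ that we construct need not be $K$-finite, so Theorem A is needed for smooth sections.

For $i>0$, the unfolding leads to a constant term of $\Delta(\tau,c)$, which is known. For $i<0$, it leads to a Fourier coefficient of type $(n^{m+nk},(n-1)^{nk})$, and this has to be identified. The following special case of Theorem \ref{descent} shows what happens.

\medskip\noindent{\bf Theorem C.} \textit{The Fourier coefficient of $\Delta(\tau,(n-1)k)$ attached to $((n-1)^{nk})$, restricted to the stabilizer $\GL_{nk}$, is nonzero and lies in $\Delta(\tau^\vee\otimes\omega,k)$.}

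\medskip For $n=1$ the two ranges coincide, and the identity goes back to Moeglin \cite{M97}. Cai \cite{C21} unfolded the case $i=0$ for general classical groups, in a coordinate-free language close to ours. Hazan \cite{Ha22} proved an analogue of the identity of \cite{GS21} for general linear groups. Hou \cite{Ho26} recently determined the corresponding $p$-adic twisted Jacquet modules for $i\ge0$, and Hou and Lei \cite{HL26} proved local surjectivity for a different descent. These works do not treat $i<0$. Our outline of the unfolding, and the continuation of the section through a constant term, follow \cite{GS21}. In Sec.~4 we exchange roots \cite[\S7.1]{GRS11} in the order given by the deformation method of \cite{GGS17}, and we use Godement sections as in \cite{J09}.

We do not treat covering groups, nor the normalization at places in $S$ by the local factors of \cite{CFK22}. For unitary groups, and at places where an orthogonal group is not split, one factor of $D^S$ is left as an unramified doubling integral.

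Sec.~1 contains the precise statements. Sec.~2 is devoted to Speh representations. Theorem A is proved in Sec.~3, and Theorem B in Sec.~4 and 5.

\section{Statement of the main theorems}

\noindent{\bf 1. The groups}\medskip

Let $E$ be $F$ or a quadratic extension of $F$, and let $\theta$ generate $\mathrm{Gal}(E/F)$. Fix $\epsilon=\pm1$. For a nondegenerate $\epsilon$-Hermitian space $V$ over $E$, let $G(V)$ be its full isometry group, viewed over $F$. For an isotropic subspace $Y$, let $N(Y)$ be the unipotent radical of its stabilizer. A cusp form has zero constant term along every $N(Y)$ with $Y\neq0$; so the split $\mathrm O_2$ has none. We write $[G]=G(F)\backslash G(\BA)$. If a group acts on a space $\fr a$, then $|\fr a|$ denotes the absolute value of the determinant of this action. Gothic letters denote Lie algebras.

Fix $n\ge2$, and two such spaces $V,W$, for which $V\oplus W$ contains a Lagrangian subspace and
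$$\dim W=\dim V+2ni,\qquad i\in\mathbb Z.$$
For $|j|<n$, let $V_j$ be a copy of $V$, placed in degree $j$. Place $W$ in degree $0$, and put
$$\BV=W\perp\bigoplus_{|j|<n}V_j,\qquad\langle x_j,y_l\rangle=(-1)^j\delta_{j+l,0}\langle x,y\rangle,\qquad H=G(\BV).$$
Then $\dim\BV=2nc$, where $c=\dim V+i$. Define $e\in\fr h$ by $ex_j=x_{j-1}$, $eV_{1-n}=0$ and $eW=0$. It has Jordan type $((2n-1)^{\dim V},1^{\dim W})$. Let $U$ be the group of $u\in H$ such that $u-1$ raises the degree. Fix a nontrivial character $\psi$ of $F\backslash\BA$, and define a character of $[U]$ by
$$\psi_e(\exp x)=\psi\big(\tfrac12\tr_F(ex)\big).$$
The subgroup $G(V)\times G(W)$ of $H$ preserves the grading, $e$ and $\psi_e$.

Let $V^\flat$ be the smaller and $V^\sharp$ the larger of $V,W$; for $i=0$ take $V^\flat=V$. Denote their groups by $G^\flat,G^\sharp$, and put $m=\dim V^\flat$, $k=|i|$. Thus $c=m+k$ for $i\ge0$, and $c=m+(2n-1)k$ for $i<0$. Interchanging $V$ and $W$ changes the sign of $i$. By Witt's theorem,
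$$V^\sharp=Y\oplus V^\circ\oplus Y^*,$$
where $Y,Y^*$ are dual isotropic subspaces of dimension $nk$, and there is an anti-isometry $\iota:V^\flat\to V^\circ$. We identify $G(V^\circ)$ with $G^\flat$ by $\iota$. The stabilizer of $Y$ in $G^\sharp$ is then $Q=(\GL(Y)\times G^\flat)\ltimes N(Y)$. Consider the opposite Lagrangians
$$L=Y\oplus\{\iota x+x:x\in V^\flat\}\oplus\bigoplus_{j<0}V_j,\qquad\bar L=Y^*\oplus\{\iota x-x:x\in V^\flat\}\oplus\bigoplus_{j>0}V_j.$$
Let $P=MN$ and $M\bar N$ be their stabilizers, with $M=\GL(L)$. The degrees occurring in $\fr n$ are at most $0$. Hence $U=U_L\ltimes\bar U$, where $U_L=U\cap M$ and $\bar U=U\cap\bar N$.

\medskip\noindent{\bf 2. Eisenstein series}\medskip

The space of an automorphic representation always means its smooth space. It consists of the smooth functions of finite level and uniform moderate growth whose $K_\infty$-isotypic components lie in the representation. Eisenstein series of smooth sections continue meromorphically within the functions of uniform moderate growth; see \cite{L08,BL24}.

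Let $\tau$ be an irreducible, unitary, cuspidal representation of $\GL_n(\BA_E)$, with central character $\omega$. Put $I(s)=\Ind_{P(\BA)}^{H(\BA)}\Delta(\tau,c)|\det|_E^s$. For a smooth holomorphic section $f_s$, let
$$\mathcal F(f_s)(x)=\int_{[U]}\Eis(f_s)(ux)\psi_e^{-1}(u)\,du.$$
Let $\sigma$ be an irreducible cuspidal representation of $G^\flat(\BA)$. For $\varphi\in\sigma$ and $h\in G^\sharp(\BA)$, put
$$\mathcal E(f_s,\varphi)(h)=\int_{[G^\flat]}\mathcal F(f_s)(hg)\varphi(g)\,dg.$$
This is meromorphic in $s$. Define $\tilde\sigma=\sigma\otimes(\omega\circ\det)$, and
$$\tilde\tau=\begin{cases}\tau,&i\ge0,\\ \tau^\theta\otimes(\omega/\omega^\theta),&i<0,\end{cases}\qquad I^\sharp(s)=\Ind_{Q(\BA)}^{G^\sharp(\BA)}\Delta(\tilde\tau,k)|\det|_E^s\otimes\tilde\sigma.$$
Note that $\tilde\tau=\tau$ when $E=F$. For $\xi\in\Delta(\tau,c)$ and $b\in\GL(Y)(\BA)\subset M(\BA)$, let
$$\lambda(\xi)(b)=|\fr u_L|(b)^{-1/2}\int_{[U_L]}\xi(ub)\psi_e^{-1}(u)\,du.$$
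We will see that $\lambda(\xi)\in\Delta(\tilde\tau,k)$. For $\Re(s)$ large, define
\begin{equation}\label{Lambda}
\Lambda(f_s,\varphi)(h)=\int_{G^\flat(\BA)}\int_{\bar U(\BA)}\big(\lambda(f_s(uhg))\otimes\sigma(g)\varphi\big)\,\psi_e^{-1}(u)\,du\,dg.
\end{equation}
Here $\eta\otimes\varphi'$ is the function $(b,g_0)\mapsto\eta(b)\omega(\det g_0)\varphi'(g_0)$, and the integral is taken pointwise.

\begin{thm}\label{main}
For every $i\in\mathbb Z$ and every smooth holomorphic $f_s$, the integral \eqref{Lambda} continues to a meromorphic section of $I^\sharp(s)$, and
$$\mathcal E(f_s,\varphi)=\Eis(\Lambda(f_s,\varphi)).$$
If $i\ne0$, the integral of $\mathcal F(f_s)$ against any cusp form on $G^\sharp(\BA)$ is zero.
\end{thm}

Let $\rho_j$ be $\wedge^2$ for even $j$, and $\mathrm{Sym}^2$ for odd $j$. In the unitary case, take the Asai representations $\mathrm{As}^+$ and $\mathrm{As}^-$ instead. Put $\kappa=1$ in the symplectic case, and $\kappa=0$ otherwise. At an unramified place $v$, the normalizing factor of $I(s)$ is
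$$d_{c,v}(s)=L\big(s+\tfrac{c+1}2,\tau_v\big)^\kappa\prod_{j=1}^cL(2s+j,\tau_v,\rho_{c-j}).$$
Let $\mathcal Z_v(s)$ be the unramified generalized doubling integral. This is the integral \eqref{zv} below, for the pair of spaces obtained by replacing $V^\sharp$ with $V^\circ$. If $E=F$ and $G^\flat$ is split at $v$, then
\begin{equation}\label{cfgk}
\mathcal Z_v(s)=L(s+\tfrac12,\sigma_v\times\tau_v)/d_{m,v}(s),
\end{equation}
by \cite{CFGK19,CFK22}; see \cite[\S4]{GS21} for this normalization. (In the orthogonal case the integrand is invariant under $\mathrm O_m(\mathcal O_v)$, so we may integrate over $\mathrm{SO}_m$.)

Let $S$ be a finite set of places, containing a set $S_0$ specified in Sec.~4. Let $f_s$ and $\varphi$ be spherical outside $S$. Denote by $\Lambda_S(f_s,\varphi)$ the section which is spherical outside $S$, and is given on $G^\sharp(F_S)$ by \eqref{Lambda}, with the integration over $F_S$-points only.

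\begin{thm}\label{norm}
The product $D^S(s)=d^S_{m+k}(s)\prod_{v\notin S}\mathcal Z_v(s+\frac k2)$ continues to a nonzero meromorphic function, $\Lambda_S(f_s,\varphi)$ continues meromorphically, and
$$d_c^S(s)\,\mathcal E(f_s,\varphi)=D^S(s)\,\Eis(\Lambda_S(f_s,\varphi)).$$
If $E=F$, then $D^S$ does not change when $V$ and $W$ are interchanged. If, moreover, $G^\flat$ is split outside $S$, then
$$D^S(s)=L^S\big(s+\tfrac{k+1}2,\sigma\times\tau\big)\prod_{j=1}^kL^S(2s+j,\tau,\rho_{m+k-j}).$$
\end{thm}

\begin{thm}\label{onto}
Every $K$-finite holomorphic section of $I^\sharp(s)$, spherical outside $S$, is a finite sum of sections $\Lambda_S(f_s,\varphi)$, with $f_s$ smooth and holomorphic.
\end{thm}

The last two theorems give Theorem B, and in particular the dual identity.

\section{Fourier coefficients of $\Delta(\tau,c)$}

In this section the base field is $E$, and $L=\bigoplus L_j$ is any graded space of dimension $nc$, with an endomorphism $e$ of degree $-1$. Define $U_L\subset\GL(L)$ by the condition that $u-1$ raises the degree. Put $\psi_e(\exp x)=\psi(\tr_F(ex))$ and
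$$\xi^e(g)=\int_{[U_L]}\xi(ug)\psi_e^{-1}(u)\,du,\qquad\xi\in\Delta(\tau,c).$$

Let $w$ be a finite place of $E$ where $\tau$ is unramified. Then $\tau_w=\chi_1\times\dots\times\chi_n$, with $|\chi_l|=|\cdot|^{t_l}$ and $|t_l|<\frac12$ \cite{JS81}. We have
\begin{equation}\label{speh}
\Delta(\tau_w,c)=(\chi_1\circ\det{}_c)\times\dots\times(\chi_n\circ\det{}_c),
\end{equation}
since the segments on the right are not linked \cite{Z80}. Denote by $J_w$ the $(U_L,\psi_e)$-coinvariants of \eqref{speh}. The functional $\xi\mapsto\xi^e(1)$ factors through $J_w$.

Every $U_L$-orbit of flags contains exactly one graded flag, namely the associated graded flag. This is because two parabolic subgroups have a common maximal split torus. The same holds for $U$-orbits of Lagrangians in $\BV$.

Call a flag $0=X_0\subset\dots\subset X_n=L\otimes E_w$, with $\dim X_l=lc$, \emph{admissible} if it is graded and $eX_l\subset X_{l-1}$ for all $l$. In this case
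\begin{equation}\label{sandwich}
\im e^{n-l}\subset X_l\subset\ker e^l.
\end{equation}

\begin{lem}\label{geom}
Let $C$ be the group of graded automorphisms commuting with $e$. The $C(E_w)$-module $J_w$ has a finite filtration. Each of its quotients is the space of smooth sections of a line bundle, over the admissible flags with given graded dimensions. The stabilizer of $X$ acts on the fibre at $X$ by
\begin{equation}\label{fibre}
\prod_l\chi_l(\det{}_{X_l/X_{l-1}})\cdot\delta_{P_X}^{1/2}\cdot|\fr u_L/\fr u_L\cap\fr p_X|,
\end{equation}
where $P_X$ is the parabolic subgroup of $X$.
\end{lem}

\begin{proof}
Stratify the flag variety by the orbits of the parabolic subgroup with radical $U_L$. Each stratum fibres over a variety of graded flags, and the fibres are the $U_L$-orbits. By the theory of $l$-sheaves \cite{BZ76}, the coinvariants can be computed fibre by fibre. The fibre of $X$ contributes a line if $\psi_e$ is trivial on $U_L\cap P_X$, and zero otherwise. As $\fr p_X$ is graded, this triviality means that $e$ is orthogonal to $\fr p_X$, that is, $X$ is admissible. The map to the line is integration over $(U_L\cap P_X)\backslash U_L$, which gives \eqref{fibre}.
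\end{proof}

The first part of the next lemma is known \cite{G06,JL13}. Cases of the second part appear in \cite[\S3]{GS21} and \cite{Ho26}.

\begin{lem}\label{inv}
(a) If $e^n\ne0$, then $\xi^e=0$.

(b) Let $x$ be a nilpotent endomorphism of degree $0$, commuting with $e$, such that $x(\ker e^l)\subset\im e^{n-l}$ for $0<l<n$. Then $\xi^e(\exp(tx)g)=\xi^e(g)$ for all $t\in\BA_E$.
\end{lem}

\begin{proof}
In case (a) there are no admissible flags. In case (b), let $t\in E_w$. By \eqref{sandwich}, $\exp(tx)$ fixes every admissible flag. Being unipotent, it acts trivially on the fibres, and hence on the quotients of the filtration. Since $E_w$ is a union of compact subgroups, it acts trivially on $J_w$. Thus $t\mapsto\xi^e(\exp(tx)g)$ is invariant under $E+E_w$, which is dense in $\BA_E$.
\end{proof}

Now let $Z,T$ be vector spaces, with $\dim T=nk$. We consider two types of graded spaces.
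$$\begin{array}{lllll}
\text{I:}&L_0=Z\oplus T,&L_j=Z\quad(-n<j<0),&c=\dim Z+k,&\tau^*=\tau;\\[2pt]
\text{II:}&L_0=Z,&L_j=Z\oplus T\quad(-n<j<0),&c=\dim Z+(n-1)k,&\tau^*=\tau^\vee\otimes\omega.
\end{array}$$
In both types, $e$ maps each copy of $Z$ or $T$ identically to the copy one degree below, and kills it if there is no such copy. Thus $\GL(Z)\times\GL(T)\subset C$.

\begin{thm}\label{descent}
In both types there is a nonzero map $\mathcal D:\Delta(\tau,c)\to\Delta(\tau^*,k)$, such that
$$\xi^e(ab)=|\fr u_L|(ab)^{1/2}\,\omega(\det a)\,\mathcal D\xi(b),\qquad a\in\GL(Z)(\BA_E),\ b\in\GL(T)(\BA_E).$$
\end{thm}

The proof has three steps.

\begin{prop}\label{local}
We have $J_w\cong|\fr u_L|^{1/2}\otimes\big((\omega_w\circ\det)\boxtimes\Delta(\tau^*_w,k)\big)$.
\end{prop}

\begin{proof}
For $0<l<n$, the quotient $\ker e^l/\im e^{n-l}$ is a copy of $T$. It lies in degree $0$ in type I, and in degree $l-n$ in type II. By \eqref{sandwich}, $X_l$ corresponds to a subspace of $T$, of dimension $lk$ in type I and $(n-l)k$ in type II. The flag is admissible exactly when these subspaces increase with $l$ in type I, or decrease in type II. So the admissible flags lie in one stratum and form a flag variety of $\GL(T)$, on which $\GL(Z)$ acts trivially. Hence $J_w$ is induced, without normalization, from \eqref{fibre}.

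Write $T=T_1\oplus\dots\oplus T_n$, with $\dim T_l=k$. Take the admissible flag for which $X_l/X_{l-1}$ is as follows.
\begin{itemize}
\item[I:] $Z$ in degree $l-n$, and $T_l$ in degree $0$.
\item[II:] $Z\oplus T_{>l}$ in degree $l-n$, and $T_{<l}$ in degree $l-n-1$.
\end{itemize}
The first factor of \eqref{fibre} is $\omega_w(\det_Z)\prod\chi_l(\det_{T_l})$ in type I. In type II it is $\omega_w(\det_Z)\prod(\omega_w\chi_l^{-1})(\det_{T_l})$.

Let $\fr{gl}(L)=\bar{\fr v}\oplus\fr l\oplus\fr v$ be the decomposition given by this flag, with $\fr p_X=\fr l\oplus\fr v$. Subscripts denote degrees. Since $\fr v_{<0}$ is dual to $\bar{\fr v}_{>0}$, the rest of \eqref{fibre} is
$$|\fr v|^{1/2}|\bar{\fr v}_{>0}|=\big(|\fr v_{>0}|\,|\bar{\fr v}_{>0}|\,|\fr v_0|\big)^{1/2}=|\fr u_L|^{1/2}\big(|\fr v_0|/|\fr l_{>0}|\big)^{1/2}.$$
In type I,
$$\fr l_{>0}=\Hom(Z,T_{<n}),\qquad\fr v_0=\Hom(Z,T_{<n})\oplus\bigoplus_l\Hom(T_l,T_{<l}).$$
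In type II,
$$\fr l_{>0}=\bigoplus_{l\le n}\Hom(T_{<l},Z\oplus T_{>l}),\qquad\fr v_0=\bigoplus_{l<n}\Hom(T_{\le l},Z\oplus T_{>l}).$$
So $|\fr v_0|/|\fr l_{>0}|$ is the modulus of $\bigoplus\Hom(T_l,T_{<l})$ in type I, and of $\bigoplus\Hom(T_l,T_{>l})$ in type II. In each case this is the modulus character of the stabilizer of $X$ in $\GL(T)$. Now apply \eqref{speh} to $\tau^*$.
\end{proof}

\begin{lem}\label{rigid}
Let $\Phi$ be a smooth function of finite level and uniform moderate growth on $[\GL_{nk}]$. Assume that, for almost all $w$, it generates a multiple of $\Delta(\tau^*_w,k)$ under $\GL_{nk}(E_w)$. Then $\Phi\in\Delta(\tau^*,k)$.
\end{lem}

\begin{proof}
We may assume that $\Phi$ is $K$-finite. By weak approximation, it has the central character of $\Delta(\tau^*,k)$. We do not yet know that it is finite under the center $\fr z$ of the enveloping algebra, so we examine its cuspidal components.

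Let $R$ be a standard parabolic subgroup, possibly the whole group, and write $M_R(\BA_E)=M_R(\BA_E)^1\times A_R$. Let $\pi$ be a cuspidal representation of $M_R(\BA_E)^1$. Denote by $\Phi_{R,\pi}$ the $\pi$-component of the normalized constant term of $\Phi$ along $R$. Fix $y$ in the maximal compact subgroup, and consider the function $x\mapsto\Phi_{R,\pi}(xy)$ on $M_R(\BA_E)$.

For almost all $w$, this function generates a subquotient of a multiple of the Jacquet module $r_R(\Delta(\tau_w^*,k))$, which has finite length. So it is finite under the center of $M_R(E_w)$. Take two places $w,w'$ with different residue characteristics. The centers at $w$ and $w'$ project onto a dense subgroup of $A_R$, and the center of $M_R(\BA_E)^1$ acts by a character. By continuity, our function is $A_R$-finite. It is therefore a finite sum of forms in twists $\pi_{\mathbf x}$ of $\pi$, multiplied by polynomials on $\log A_R$. If $\pi_{\mathbf x}$ occurs, then $\pi_{\mathbf x,w}$ is a subquotient of $r_R(\Delta(\tau_w^*,k))$ for almost all $w$.

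By the Jacquet--Shalika classification theorem \cite[II, Theorem 4.4]{JS81}, $R$ has type $(n^k)$ and $\pi_{\mathbf x}=\bigotimes_j\tau^*|\det|^{x_j}$, where $(x_j)$ is a permutation of $(\frac{1-k}2,\dots,\frac{k-1}2)$. Write $\tau_w^*=\chi_1^*\times\dots\times\chi_n^*$. By \eqref{speh}, the exponents of $\Delta(\tau_w^*,k)$ along the Borel subgroup are shuffles of the increasing strings
$$\chi_l^*|\cdot|^{(1-k)/2},\ \dots,\ \chi_l^*|\cdot|^{(k-1)/2}.$$
The real exponent of $\chi_l^*$ lies in $(-\frac12,\frac12)$, so a character $\chi_l^*|\cdot|^x$ in these strings determines $x$. It follows that $x_1<\dots<x_k$.

Thus only one datum $(R,\pi_{\mathbf x})$ occurs. Hence an ideal of finite codimension in $\fr z$ kills all cuspidal components of $\Phi$. A function of moderate growth with zero cuspidal components is zero \cite[I.3]{MW95}, so this ideal kills $\Phi$, and $\Phi$ is an automorphic form. Its only cuspidal exponent is strictly negative, so it is square-integrable modulo the center \cite[I.4.11]{MW95}. The discrete spectrum is the multiplicity-free sum of the Speh representations \cite{MW89}, and the lemma follows.
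\end{proof}

The last step is a variant of the Fourier expansion of Piatetski-Shapiro and Shalika.

\begin{lem}\label{nonzero}
In types I and II, $\xi^e\ne0$ for some $\xi\in\Delta(\tau,c)$.
\end{lem}

\begin{proof}
We use only that $J_w\ne0$, and that all maps $e:L_{1-j}\to L_{-j}$, $0<j<n$, are surjective. This covers type I. In type II these maps are injective, and we pass to the dual space.

For $0<j<n$, put
$$N_j=\Hom(L_{-j},L_{>-j}),\qquad R_j=\GL(L_{>-j})\ltimes N_j,$$
and put $R_0=1$. Then $U_L=N_{n-1}\cdots N_1$. The rational characters of $N_j$ correspond to linear maps $\phi:L_{>-j}\to L_{-j}$. The character $\psi_e$ corresponds to a surjection $\phi_0$, and it is fixed by $R_{j-1}$.

Write $G^w$ for the points of $\GL(L)$ over the adeles away from $w$. Let $\mathcal C_j$ be the space of continuous functions on $R_j(E_w)\times G^w$ which are left invariant under $R_j(E)$ and right invariant under an open subgroup of $R_j(E_w)$. Since $R_j(E)$ is dense in $R_j(E_w)$, such a function is determined by its restriction to $G^w$. Taking the $\phi_0$-coefficient along $N_j$ gives a map
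\begin{equation}\label{inj}
(\mathcal C_j)_{N_j(E_w),\psi_e}\longrightarrow\mathcal C_{j-1}.
\end{equation}

We claim that it is injective. Assume that $\Phi^{\phi_0}$ vanishes on $G^w$. Every rational $\phi$ that is $w$-adically close to $\phi_0$ has the form $\phi_0\gamma$, with $\gamma\in\GL(L_{>-j})(E)$ close to $1$ at $w$. For such $\phi$ and for $g\in G^w$,
$$\Phi^\phi(1,g)=\Phi^{\phi_0}(\gamma,\gamma g)=\Phi^{\phi_0}(1,\gamma g)=0.$$
Let $\Phi_1$ be the average of the right translates of $\Phi$, against $\psi_e^{-1}$, over a large compact open subgroup of $N_j(E_w)$. The average removes all coefficients except those with $\phi$ close to $\phi_0$. So all Fourier coefficients of $\Phi_1$ along $N_j$ vanish on $G^w$, and $\Phi_1=0$. This proves the claim.

The space $\Delta(\tau,c)$ embeds in $\mathcal C_{n-1}$ by restriction, and Jacquet functors are exact. By \eqref{inj}, the map $\xi\mapsto\xi^e|_{G^w}$ is injective on the $(U_L(E_w),\psi_e)$-coinvariants of $\Delta(\tau,c)$. These are nonzero, by Proposition \ref{local}.
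\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
The function $|\fr u_L|^{-1/2}\xi^e$ on $[\GL(Z)\times\GL(T)]$ is smooth and of uniform moderate growth. At almost all places it transforms as in Proposition \ref{local}. Weak approximation gives the dependence on $a$, and Lemma \ref{rigid} gives the dependence on $b$. Lemma \ref{nonzero}, applied to right translates, shows that $\mathcal D\ne0$.
\end{proof}

\section{Unfolding $\mathcal F(f_s)$: proof of Theorem \ref{main}}

We return to the notation of Sec.~1, and view sections as scalar functions by evaluating at the identity. For a rational Lagrangian $L'\subset\BV$, put $f_{L'}(x)=f_s(\gamma x)$, where $\gamma\in H(F)$ and $\gamma L'=L$. Let $P'$ be the stabilizer of $L'$, and $N'$ its unipotent radical. For $\Re(s)$ large,
$$\Eis(f_s)=\sum_{L'}f_{L'},$$
and $\sum|f_{L'}|$ has moderate growth, uniformly for the derivatives of $f_s$. Cusp forms decrease rapidly. This justifies all the rearrangements below.

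Grouping the terms into $U(F)$-orbits, we get $\mathcal F(f_s)=\sum\mathcal F_{L'}$. The sum is over graded Lagrangians, and
$$\mathcal F_{L'}(x)=\int_{(U\cap P')(F)\backslash U(\BA)}f_{L'}(ux)\psi_e^{-1}(u)\,du.$$
Note that $\mathcal F_{\gamma L'}(\gamma x)=\mathcal F_{L'}(x)$ for $\gamma\in G^\sharp(F)\times G^\flat(F)$.

\begin{prop}\label{orbits}
We have $\mathcal F_{L'}=0$, unless $L'=L'_0\oplus\bigoplus_{j<0}V_j$, with $L'_0$ a Lagrangian in $V\oplus W$. In this case, $\mathcal F_{L'}$ is left invariant under the adelic points of $N(L'_0\cap V)\subset G(V)$ and of $N(L'_0\cap W)\subset G(W)$.
\end{prop}

\begin{proof}
The integral over $[U\cap N']$ vanishes unless $\psi_e$ is trivial there. Since $\fr n'$ is graded, this triviality means that $e\in(\fr n')^\perp=\fr p'$, that is, $eL'\subset L'$. Then
\begin{equation}\label{inner}
\mathcal F_{L'}(x)=\int_{(U\cap P')(\BA)\backslash U(\BA)}f^e_{L'}(ux)\psi_e^{-1}(u)\,du,
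\end{equation}
where $f^e_{L'}$ is obtained by applying the coefficient of Sec.~2, for the graded space $L'$, to the inducing representation. By Lemma \ref{inv}(a), it vanishes unless $e^nL'=0$. But $e^n$ is injective on $V_j$ for $j>0$. So $L'_j=0$ for $j>0$, and hence $L'_{-j}=V_{-j}$. This proves the first assertion.

Put $Y_V=L'_0\cap V$ and $Y_W=L'_0\cap W$. The projection of $L'_0$ to $V$ has kernel $Y_W$ and image $Y_V^\perp$. Hence, on $L'$ and for $0<l<n$,
$$\ker e^l=Y_W\oplus\bigoplus_{j\le l-n}V_j,\qquad\im e^{n-l}=(Y_V^\perp)_{l-n}\oplus\bigoplus_{j<l-n}V_j.$$
An element $x\in\mathrm{Lie}\,N(Y_V)$ kills $W$, and maps $V$ to $Y_V^\perp$ and $Y_V^\perp$ to $Y_V$. An element $x\in\mathrm{Lie}\,N(Y_W)$ kills $Y_W$ and all $V_j$, and maps $L'_0$ to $Y_W$. In both cases $x$ preserves $L'$ and satisfies the condition of Lemma \ref{inv}(b). Conjugation by $\exp(tx)$ preserves $\psi_e$ and the measure in \eqref{inner}. The invariance follows.
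\end{proof}

Now integrate against $\varphi$, and group the Lagrangians $L'_0$ into $G^\flat(F)$-orbits. Assume that $Y'=L'_0\cap V^\flat$ is nonzero. The stabilizer of $L'_0$ in $G^\flat$ contains $N(Y')$ as a normal subgroup. By Proposition \ref{orbits}, the contribution of this orbit factors through the constant term of $\varphi$ along $N(Y')$, so it is zero. The same argument applies with $G^\sharp$ in place of $G^\flat$. If $i\neq0$, every $L'_0$ meets $V^\sharp$, and we obtain the last assertion of Theorem \ref{main}.

A Lagrangian $L'_0$ with $L'_0\cap V^\flat=0$ is given by an isotropic subspace $Y'\subset V^\sharp$ of dimension $nk$, together with an anti-isometry $V^\flat\to Y'^\perp/Y'$. The group $G^\flat(F)$ permutes these anti-isometries simply transitively. By Witt's theorem, $G^\sharp(F)$ permutes the subspaces $Y'$ transitively. Therefore
\begin{equation}\label{unfold}
\mathcal E(f_s,\varphi)(h)=\sum_{\gamma\in Q(F)\backslash G^\sharp(F)}\Lambda_s(\gamma h),\qquad\Lambda_s(h)=\int_{G^\flat(\BA)}\mathcal F_L(hg)\varphi(g)\,dg.
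\end{equation}

\begin{prop}\label{section}
The map $\lambda$ is nonzero and takes values in $\Delta(\tilde\tau,k)$. For $\Re(s)$ large, $\Lambda_s$ is a smooth section of $I^\sharp(s)$, given by \eqref{Lambda}.
\end{prop}

\begin{proof}
If $i\ge0$, then $L$ has type I, with $Z=\{\iota x+x\}$ and $T=Y$. If $i<0$, then $L$ has type II, with $Z=L_0\cong Y\oplus V^\circ$ and $T=Y^*$. In the second case, $b\in\GL(Y)$ acts on $T$ by $b^*={}^t\theta(b)^{-1}$. By Theorem \ref{descent}, $\lambda(\xi)(b)$ equals $\mathcal D\xi(b)$ in the first case, and $\omega(\det b)\mathcal D\xi(b^*)$ in the second. The automorphism $b\mapsto b^*$ takes $\tau^\vee\otimes\omega$ to $\tau^\theta\otimes(\omega^\theta)^{-1}$. This proves the first assertion.

By Proposition \ref{orbits}, $\Lambda_s$ is left invariant under $N(Y)(\BA)$. Let $\mu=(b,g_0)$ lie in the Levi part of $Q(\BA)$. The element $\hat\mu=(\mu,g_0)$ of $G^\sharp\times G^\flat$ lies in $M(\BA)$, and $|\det_L\hat\mu|=|\det b|$. In $\Lambda_s(\mu h)$, substitute $g\mapsto g_0g$ and $u\mapsto\hat\mu u\hat\mu^{-1}$. By \eqref{inner} and Theorem \ref{descent}, $\Lambda_s(\mu h)$ is the value of \eqref{Lambda} at $(b,g_0)$, multiplied by $|\det b|^s$ and by
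$$\big(|\bar{\fr u}|\,\delta_P^{1/2}\,|\fr u_L|^{1/2}\big)(\hat\mu).$$
Let $\fr n_0$ be the part of $\fr n$ of degree $0$. Since $\fr n_{<0}$ is dual to $\bar{\fr u}$, we have $\delta_P=|\fr n_0|\,|\bar{\fr u}|^{-1}$. So the last factor is $|\fr n_0|^{1/2}|\fr u|^{1/2}$. Now $|\fr u|=1$ on $G^\sharp\times G^\flat$, because the rational characters of this group have finite order. The $\GL(Y)$-modules $\fr n_0$ and $\mathrm{Lie}\,N(Y)$ agree up to trivial summands. Hence the factor is $\delta_Q^{1/2}(\mu)$.

It remains to show that \eqref{Lambda}, as a function of $(b,g_0)$, lies in $\Pi=\Delta(\tilde\tau,k)\otimes\tilde\sigma$. The majorant $\sum|f_{L'}|$ shows that the integral converges absolutely and locally uniformly, and that it defines a smooth function of uniform moderate growth. This function has finite level. Apply the projector to this level and to a $K_\infty$-type. The projected integrand lies in a fixed finite-dimensional subspace of $\Pi$, and so does its integral. Thus all $K_\infty$-isotypic components lie in $\Pi$.
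\end{proof}

We continue $\Lambda_s$ as in \cite[\S3]{GS21}. For $k=0$ there is nothing to prove. Otherwise, the constant term $\mathcal E_Q$ of \eqref{unfold} along $N(Y)$ is the sum of $\Lambda_s$ and of terms indexed by the $Q$-orbits of isotropic subspaces $Y'\ne Y$ of dimension $nk$; see \cite[II.1.7]{MW95} and \cite{BL24}. Let $\partial$ generate left translation by the positive scalars in $\GL(Y)$. Scale it so that it acts on $\Lambda_s$ by $nks+a_0$, with $a_0$ constant. On the term of $Y'$, it has generalized eigenvalues $a's+a$, where
$$a'=\dim(Y\cap Y')+\dim(Y^\perp\cap Y')-nk<nk.$$
The constants $a$ and the multiplicities come from the finitely many exponents of $\Pi$. Let $R(s,\partial)$ be a product of factors $\partial-a's-a$ which kills all these terms. Then
$$R(s,\partial)\,\mathcal E_Q=R(s,nks+a_0)\,\Lambda_s,$$
and the polynomial on the right is not zero. Hence $\Lambda_s$ is meromorphic. It stays in $I^\sharp(s)$, since this condition can be tested on $K_\infty$-isotypic components. Now \eqref{unfold} continues to all $s$, and Theorem \ref{main} is proved.

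\section{The section $\Lambda(f_s,\varphi)$ at unramified places}

The cocharacter of $G^\sharp$ with weights $1,0,-1$ on $Y,V^\circ,Y^*$ defines a second grading of $\BV$, which we call the \emph{weight}. It commutes with $e$ and with $G^\flat$. Write $L=L^+\oplus L^\circ\oplus L^-$ accordingly. Each summand has type I or II, with $Z=0$ or $T=0$. Their dimensions are $np$, $nm$, $nr$, where
$$(p,r)=(k,0)\ \text{ for }i\ge0,\qquad(p,r)=(nk,(n-1)k)\ \text{ for }i<0.$$
In both cases $p=k+r$ and $c=m+k+2r$.

Choose $S_0$, containing the Archimedean places, so that the following hold outside it. The data $E/F,\psi,\tau,\sigma$ are unramified. All forms are unimodular, and all decompositions and exponential maps are integral. The injective maps in the proof of Lemma \ref{exchange} remain injective over the residue field. Finally, for each of $L,L^\pm,L^\circ$, the map $\mathcal D$ is nonzero on some vector which is spherical outside $S_0$.

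Fix $v\notin S_0$. In this section all groups are groups of $F_v$-points, their integral points have volume one, and a superscript $0$ marks a normalized spherical vector. By Proposition \ref{local}, each of the four graded spaces gives a unique $\psi_e$-equivariant linear form on the local Speh representation which is invariant under the integral points of $\GL(T)$ and equals $1$ at $\xi^0$. We denote these \emph{normalized forms} by $\lambda_v,\lambda^\pm,\lambda^\circ$. They come from Fourier coefficients of automorphic forms, so they have moderate growth: $|\lambda_v(x\xi)|\le C_\xi\|x\|^A$, and similarly for the others. Let $\phi_\sigma$ be the zonal spherical function of $\sigma_v$, and put
\begin{equation}\label{zv}
z_v(s)=\int_{G^\flat}\int_{\bar U}\lambda_v(f^0_s(ug))\,\psi_e^{-1}(u)\,\phi_\sigma(g)\,du\,dg.
\end{equation}

Let $\mathbf l$ be an integral generator of the top exterior power of $L$ over $F_v$, and put $\hgt(x)=\|x^{-1}\mathbf l\|$. Then $f^0_s=f^0_0\cdot\hgt^{-s}$. The component of lowest degree of $(ug)^{-1}\mathbf l$ is $g^{-1}\mathbf l$, whose coordinates include the entries of $g^{-1}$. The coordinates of $u^{-1}\mathbf l$ include those of $u$. Hence
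\begin{equation}\label{height}
\|ug\|\le C\,\hgt(ug)^A\qquad(u\in\bar U,\ g\in G^\flat),
\end{equation}
and $\hgt(ug)\ge1$, with equality only at integral points. So \eqref{zv} converges absolutely for $\Re(s)$ large, and so does the same integral with any form of moderate growth in place of $\lambda_v$.

\begin{thm}\label{unr}
For every $i$, we have $d_{c,v}(s)\,z_v(s)=d_{m+k,v}(s)\,\mathcal Z_v(s+\frac k2)$.
\end{thm}

Let $\fr h_{\alpha,\beta}$ be the part of $\fr h$ of degree $\alpha$ and weight $\beta$. For $t\ge0$, put
$$\fr u_t=\bigoplus_{\alpha+t\beta>1/2}\fr h_{\alpha,\beta},\qquad U_t=\exp\fr u_t.$$
The formula for $\psi_e$ defines a character of $U_t$. We have $U_0=U$. For large $t$, $U_t$ is the group $U_\infty$ generated by the whole positive weight part of $H$ and the weight zero part of $U$. The group $U_t$ jumps at finitely many $t>0$. At a jump,
$$\fr u_{t-}=\fr u_t\oplus\fr x,\qquad\fr u_{t+}=\fr u_t\oplus\fr y,$$
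where $\fr x$ and $\fr y$ are the sums of the $\fr h_{\alpha,\beta}$ on the line $\alpha+t\beta=\frac12$, with $\beta<0$ and $\beta>0$ respectively.

\begin{lem}\label{exchange}
Let $\ell$ be a $(U_{t+},\psi_e)$-equivariant form on a smooth representation of $H$. If $\xi$ is fixed by the principal congruence subgroup of level $j\ge0$, then $x\mapsto\ell(\exp(x)\xi)$ is supported in $\varpi^{-j}\fr x(\mathcal O_v)$. The form
$$\xi\mapsto\int_{\fr x}\ell(\exp(x)\xi)\,dx$$
is $(U_{t-},\psi_e)$-equivariant, and agrees with $\ell$ on spherical vectors. The same holds for representations of $M$, after intersecting all groups with $M$.
\end{lem}

\begin{proof}
For $x\in\fr x$ and $y\in\fr y$, the commutator of $\exp x$ and $\exp y$ lies in $U_t$, and
$$\ell(\exp(x)\exp(y)\xi)=\psi\big(\tfrac12\tr_F([e,x]y)\big)\,\ell(\exp(x)\xi).$$
The space $\fr y$ is dual to the sum of the graded pieces containing $[e,\fr x]$. So the statement on the support follows once $\mathrm{ad}(e)$ is injective on $\fr x$. Note that $\fr x$ has positive degree. On $\fr h$, injectivity in positive degree follows from the theory of $\fr{sl}_2$. On $\fr m$, we have to see that an endomorphism of $L$ of positive degree, commuting with $e|_L$, is zero. In type I it kills $L_0$, which generates $L$ under $e$. In type II its image is $e$-stable and has zero intersection with $\ker e=L_{1-n}$. Finally, the new form is the integral of $\ell(u\xi)\psi_e^{-1}(u)$ over $U_t\backslash U_{t-}$, so it is equivariant.
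\end{proof}

For the next lemma, let $Y_1,\dots,Y_A$ be copies of a space of dimension $p$ over a completion of $E$, in increasing degrees, with $e:Y_j\to Y_{j-1}$ the identity. The degree-raising groups are then block lower unipotent. Let $\pi_1$ be a representation of $\GL(\bigoplus_{j\le l}Y_j)$ and $\pi_2$ a representation of $\GL(\bigoplus_{j>l}Y_j)$, with $\psi_e$-equivariant forms $\mu_1,\mu_2$. On $\pi_1\times\pi_2$, define the equivariant form
$$(\mu_1\star\mu_2)(f)=\int(\mu_1\otimes\mu_2)\Big(f\begin{pmatrix}1&0\\x&1\end{pmatrix}\Big)\psi_e^{-1}(x)\,dx.$$

\begin{lem}\label{godement}
Let $\pi_1=\Delta(\tau_w,p)|\det|^y$, with its normalized form $\mu_1$. Let $\pi_2$ be irreducible and unramified, and let $\mu_2$ have moderate growth. Then, for $\Re(y)$ large,
$$(\mu_1\star\mu_2)(f^0)=L\big(y+\tfrac{p+1}2,\tau_w\times\pi_2^\vee\big)^{-1}\mu_2(\xi^0).$$
\end{lem}

\begin{proof}
First take $l=1$ and $\pi_1=\chi\circ\det$, where $\chi$ is unramified with large real exponent. Here we allow $\pi_2$ to be any representation of $\GL_d$, $d=(A-1)p$, parabolically induced from irreducible unramified ones. Let $\Phi$ be the characteristic function of the integral $d\times(p+d)$ matrices. The function
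$$g\mapsto\chi(\det g)|\det g|^{d/2}\int_{\GL_d}\Phi\big((0,a)g\big)\,\pi_2(a)^{-1}\xi^0\,\chi(\det a)|\det a|^{(d+p)/2}\,da$$
is a spherical vector of $\pi_1\times\pi_2$. By \cite{GJ72}, it equals $L(\frac{p+1}2,\chi\otimes\pi_2^\vee)f^0$. Apply $1\star\mu_2$ to it, and integrate in $x$ first. We get
$$\int\mu_2(\pi_2(a^{-1})\xi^0)\,\chi(\det a)|\det a|^{(d-p)/2}\,da,$$
taken over the integral $a$ for which the first $p$ rows of $a^{-1}$ are integral. Write $a^{-1}=u\,\mathrm{diag}(b_1,\dots,b_{A-1})\gamma$, with $u$ block lower unipotent and $\gamma\in\GL_d(\mathcal O_w)$. Then $b_1$ is integral. By the equivariance of $\mu_2$, the integrand vanishes unless all $b_j^{-1}b_{j+1}$ are integral. So all $b_j$ are integral, and this forces $a\in\GL_d(\mathcal O_w)$. Therefore
\begin{equation}\label{base}
(1\star\mu_2)(f^0)=L\big(\tfrac{p+1}2,\chi\otimes\pi_2^\vee\big)^{-1}\mu_2(\xi^0).
\end{equation}

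Now regard the $\chi_l$ in \eqref{speh} as variables, and let $\mu_\chi=1\star(1\star\cdots)$ be the iterated integral on $\pi_1$. Assume that the real exponents of the $\chi_l/\chi_{l+1}$, and $\Re(y)$, are large. Then Fubini's theorem and \eqref{base} give
\begin{gather*}
\mu_\chi(\xi^0)=\prod_{l<l'}\prod_{j=1}^pL(j,\chi_l/\chi_{l'})^{-1},\\
(\mu_\chi\star\mu_2)(f^0)=\mu_\chi(\xi^0)\,\mu_2(\xi^0)\prod_lL\big(y+\tfrac{p+1}2,\chi_l\otimes\pi_2^\vee\big)^{-1}.
\end{gather*}
The proof of Lemma \ref{geom} works over the ring $\mathbb C[\chi_l(\varpi)^{\pm1}]$. For $\pi_1$ there is only one admissible flag, and its orbit is open. So, in the coinvariants, every standard section equals one with compact support in this orbit. Hence $\mu_\chi$ takes Laurent polynomial values on standard sections, and is defined for all $\chi$.

Expand the second identity in powers of $q_w^{-y}$. By the analogue of \eqref{height}, each coefficient on the left is an integral over a compact set, and so is a Laurent polynomial in the $\chi_l(\varpi)$. Thus both identities hold for all $\chi$. For the $\chi$ of $\tau_w$ we have $|t_l-t_{l'}|<1$. So $\mu_\chi(\xi^0)\neq0$, and $\mu_\chi=\mu_\chi(\xi^0)\mu_1$ by uniqueness.
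\end{proof}

\begin{proof}[Proof of Theorem \ref{unr}]
By the constant term formula \cite[Lemma 4.1]{JL13}, $\Delta(\tau_v,c)|\det|^s$ embeds in $\pi_+\times\pi_\circ\times\pi_-$, where
\begin{gather*}
\pi_+=\Delta(\tau_v,p)|\det|^{s-\frac{m+r}2},\qquad\pi_\circ=\Delta(\tau_v,m)|\det|^{s+\frac k2},\\
\pi_-=\Delta(\tau_v,r)|\det|^{s+\frac{p+m}2}.
\end{gather*}
Evaluate at the identity and apply $\lambda^+\otimes\lambda^\circ\otimes\lambda^-$. This gives a $(U_\infty\cap M,\psi_e)$-equivariant form $\lambda_\infty$ on $\Delta(\tau_v,c)$. Apply Lemma \ref{exchange} in $M$ at each jump, with $t$ decreasing. We get $(U_t\cap M,\psi_e)$-equivariant forms $\lambda_t$. They are invariant under the integral points of $\GL(Y)$, and $\lambda_t(\xi^0)=1$. By uniqueness, $\lambda_0=\lambda_v$. A vector $x\xi$ has level $O(\log\|x\|)$, so the bound on the support in Lemma \ref{exchange} shows that all $\lambda_t$ have moderate growth.

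The positive weight part of $\bar{\fr n}$ has positive degree, since the weight $1$ part of $\bar L$ does. Hence $U_t\cap\bar N\subset\bar U$, and $\fr y\subset\fr p$. Also $\psi_e$ is trivial on $U_t\cap N$, as $e\in\fr p$. So, for $\Re(s)$ large and $t$ not a jump,
$$\ell_t(f)=\int_{G^\flat}\int_{(U_t\cap P)\backslash U_t}\lambda_t(f(ug))\,\psi_e^{-1}(u)\,\phi_\sigma(g)\,du\,dg$$
is a $(U_t,\psi_e)$-equivariant form on $I_v(s)$. At a jump,
$$\ell_{t-}(f)=\int_{\fr x}\ell_{t+}(\exp(x)f)\,dx.$$
Indeed, since $\fr y\subset\fr p$ and $\fr x\cap\fr n=0$, both sides equal the integral of $\lambda_{t+}(f(ug))\psi_e^{-1}(u)\phi_\sigma(g)$ over $G^\flat\times\big((U_t\cap P)\backslash U_{t-}\big)$. This integral converges absolutely, by \eqref{height} and the bound on the support in $\fr x\cap\fr m$. Lemma \ref{exchange}, now in $H$, gives
$$z_v(s)=\ell_0(f^0_s)=\ell_\infty(f^0_s).$$

Let $\mathbb Y$ be the weight $1$ subspace of $\BV$. The weight zero part of $H$ is $\GL(\mathbb Y)\times H^\circ$, where $H^\circ$ is the group used to define $\mathcal Z_v$. The domain $U_\infty\cap\bar N$ is the product of three groups: the positive weight part of $\bar N$, the group $\bar N\cap\GL(\mathbb Y)$, and the group $\bar U\cap H^\circ$. The integral over the first is a standard intertwining operator. It takes $f_s^0$ to a multiple of a spherical vector. Up to a modulus character, which is trivial on the remaining domain, the restriction of this vector to $\GL(\mathbb Y)\times H^\circ$ is the spherical vector of
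$$\big(\pi_+\times(\pi_-^\theta)^\vee\big)\boxtimes\Ind^{H^\circ}\pi_\circ.$$
The integral over $G^\flat$ and the third group gives $\mathcal Z_v(s+\frac k2)$. For $i\ge0$ the first two groups are trivial, and we are done.

Let $i<0$, and write $\mathcal L(x)=L(x,\tau_v\times\tau_v^\theta)=L(x,\tau_v,\rho_0)L(x,\tau_v,\rho_1)$. By the Gindikin--Karpelevich formula, the intertwining operator contributes two factors. The first is
$$\frac{L(0,\pi_-\times\pi_\circ^\theta)}{L(1,\pi_-\times\pi_\circ^\theta)}=\prod_{j=1}^r\frac{\mathcal L(2s+k+j)}{\mathcal L(2s+m+k+j)}.$$
The second is the Siegel factor of $\pi_-$. Let $S_r$ be the irreducible representation of $\mathrm{SL}_2$ of dimension $r$. On Satake parameters, $\rho_0(\tau_v\otimes S_r)=\bigoplus_{l=0}^{r-1}\rho_l(\tau_v)\otimes S_{2r-1-2l}$. So the second factor is
$$\left(\frac{L(s+\frac{m+k+1}2,\tau_v)}{L(s+\frac{c+1}2,\tau_v)}\right)^{\kappa}\prod_{j=1}^r\frac{L(2s+m+k+j,\tau_v,\rho_{j-1})}{L(2s+m+k+r+j,\tau_v,\rho_{r-j})}.$$
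By Lemma \ref{godement}, applied at the places of $E$ above $v$, the integral over $\bar N\cap\GL(\mathbb Y)$ contributes
$$L\big(2s+\tfrac{k+p+1}2,\tau_v\times\Delta(\tau_v^\theta,r)\big)^{-1}=\prod_{j=1}^r\mathcal L(2s+k+j)^{-1}.$$
Since $c=m+k+2r$, the product of the three contributions is
$$\left(\frac{L(s+\frac{m+k+1}2,\tau_v)}{L(s+\frac{c+1}2,\tau_v)}\right)^{\kappa}\prod_{j=m+k+1}^{c}L(2s+j,\tau_v,\rho_{c-j})^{-1}=\frac{d_{m+k,v}(s)}{d_{c,v}(s)}.\qedhere$$
\end{proof}

\section{The image of $\Lambda_S$: proofs of Theorems \ref{norm} and \ref{onto}}

\begin{proof}[Proof of Theorem \ref{onto}]
Here all groups are groups of $F_S$-points, and all vectors are spherical outside $S$. Let $K$ be a maximal compact subgroup of $G^\sharp$, in good position with respect to $Q$. It suffices to treat a $K$-finite section $f'_s$ whose restriction to $K$ does not depend on $s$. Write
$$f'_s(y)=\sum_j\gamma_j(y)\,\eta_j\otimes\varphi_j,\qquad y\in K,$$
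with smooth functions $\gamma_j$, and $K$-finite vectors $\eta_j\in\Delta(\tilde\tau,k)$ and $\varphi_j\in\sigma$. The map $\lambda$ is continuous, equivariant and nonzero, and its target is irreducible. Hence $\eta_j=\lambda(\xi_j)$ for some $\xi_j$. Choose $\alpha\in C_c^\infty(U)$ with $\int\alpha\psi_e^{-1}=1$, and $\beta_j\in C_c^\infty(G^\flat)$ with $\sigma(\beta_j)\varphi_j=\varphi_j$.

Put $B=U\rtimes(K\times G^\flat)$. Since $G^\sharp=QK$, we have $PB=PUG^\sharp G^\flat$. This set is open in $H$: it corresponds to the Lagrangians which do not meet $\bigoplus_{j>0}V_j$ and whose graded part of degree $0$ does not meet $V^\flat$. For $q\in Q$, let $\hat q\in G^\sharp\times G^\flat$ be the element with first component $q$ that stabilizes $L$. Then
$$B\cap P=U_L\rtimes\{\hat q:q\in K\cap Q\},$$
and $|\det_L|=1$ on this group.

Let $\pi$ be the action of $P$ on $\Delta(\tau,c)$. Put $\Phi_j(uyg)=\alpha(u)\gamma_j(y)\beta_j(g)$, and
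$$f^j(x)=\int_{B\cap P}\Phi_j(x'x)\,\pi(x')^{-1}\xi_j\,dx',\qquad x\in B.$$
This function is smooth, equivariant under $B\cap P$, and has compact support modulo $B\cap P$. So it extends, by $P$-equivariance and by zero outside $PB$, to a smooth entire section $f^j_s$ of $I(s)$.

Substitute it in the definition of $\Lambda_S$, and combine the integrals over $U_L$ and $\bar U$. Let $\Pi$ denote the action of $Q$ on $\Delta(\tilde\tau,k)\otimes\tilde\sigma$. Normalize measures so that $K\cap Q$ has volume one. By the equivariance established in Sec.~3,
$$\Lambda_S(f^j_s,\varphi_j)(y)=\int_{K\cap Q}\gamma_j(qy)\,\Pi(q)^{-1}(\eta_j\otimes\varphi_j)\,dq,\qquad y\in K.$$
The sum over $j$ is $\int_{K\cap Q}\Pi(q)^{-1}f'_s(qy)\,dq=f'_s(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
Let $v\notin S$. By Proposition \ref{local}, $\lambda$ is the tensor product of a map at $v$, which takes spherical vectors to spherical vectors, and a map away from $v$. The integral \eqref{Lambda} over $F_v$-points, with spherical data, is a spherical vector of $\Delta(\tilde\tau_v,k)\otimes\tilde\sigma_v$. Its coordinate is $z_v(s)$. Hence $\Lambda_{S\cup\{v\}}=z_v(s)\Lambda_S$. For $\Re(s)$ large we may pass to the limit:
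\begin{equation}\label{euler}
\Lambda(f_s,\varphi)=z^S(s)\,\Lambda_S(f_s,\varphi),\qquad z^S(s)=\prod_{v\notin S}z_v(s).
\end{equation}

Apply this to a section constructed in the last proof, for which $\Lambda_S$ is nonzero and independent of $s$ on $K$. We see that the product converges, and that $z^S$ is meromorphic by Theorem \ref{main}. For this section, the integrand of \eqref{Lambda} at a point of $K$ depends on $s$ only through $\prod_{v\notin S}\hgt_v^{-s}$. By dominated convergence, $z^S(s)\to1$ as $s\to+\infty$, so $z^S\ne0$. Now \eqref{euler} continues $\Lambda_S$ for all data. The partial $L$-functions in $d_c^S$ are meromorphic, and $d_c^Sz^S=D^S$ by Theorem \ref{unr}. The identity of Theorem \ref{norm} follows from Theorem \ref{main}.

Finally, let $E=F$. Multiplying all forms by $-1$ changes neither the groups nor $e$. So interchanging $V$ and $W$ only changes the factor of $G^\flat\times G^\flat\subset H^\circ$ over which $\mathcal Z_v$ is integrated. Let $\Psi(g,g')$ be the inner $\bar U$-integral of $\mathcal Z_v$, at the point $(g,g')$. The diagonal $G^\flat$ acts through $\omega_v\circ\det$, which is trivial, because $\omega_v$ is unramified and $\det=\pm1$. Hence $\Psi(1,g)=\Psi(g^{-1},1)$. Also $\phi_\sigma(g^{-1})=\phi_\sigma(g)$, by the Cartan decomposition of symplectic and full orthogonal groups. So the two integrals agree. The explicit formula for $D^S$ follows from \eqref{cfgk}.
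\end{proof}

\end{document}
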